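# Genus and irregularity of ample vector bundles without sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal E$ be an ample vector bundle of rank $r$ on a complex projective manifold $X$ of dimension $n$, with $2\le r\le n/2$. We study the $c_r$-sectional genus $g(X,\mathcal E)$ with no assumption on the sections of $\mathcal E$. The main results are the inequality $g(X,\mathcal E)\ge 2q(X)+1$ for $n-r\ge10$, and the boundedness of the pairs $(X,\mathcal E)$ of given genus for $n\ge6$. We also show that the conjectured analogue of $g\ge q$ for holomorphic 2-forms fails on threefolds.

## Introduction

For an ample vector bundle $\mathcal E$ of rank $r<n$ on a complex projective manifold $X$ of dimension $n$, Ishihara [I] introduced the genus $g(X,\mathcal E)$ given by
$$2g(X,\mathcal E)-2=(K_X+(n-r)c_1(\mathcal E))\,c_1(\mathcal E)^{n-r-1}c_r(\mathcal E).$$
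He proved that it is a non-negative integer, and that it is at least the irregularity $q(X)$ if $\mathcal E$ is spanned. For spanned $\mathcal E$ with $1<r<n-1$, Fukuma and Ishihara [FI] improved this to $g(X,\mathcal E)\ge2q(X)-1$. They also classified pairs with small $g$ or small $g-q$ (see also [FuL]).

These inequalities are proved on the zero locus of a section. The basic question is whether they hold for every ample bundle. For $r=1$, the inequality $g\ge q$ is Fujita's conjecture (see [Fj1], [Fk1]). Without sections there are two difficulties. There is no curve to which the Lefschetz theorem can be applied. Moreover, for $r>1$ the class $c_r(\mathcal E)$ might be so small compared with $c_1(\mathcal E)^r$ that the genus does not control $X$ at all. We overcome both when $2\le r\le n/2$.

Section 1 collects known facts. In Section 2 we prove an effective form of the Bloch–Gieseker positivity theorem [BG]:
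$$c_1(\mathcal E)^n\le 2^{r^2}\bigl(c_1(\mathcal E)^{n-r}c_r(\mathcal E)\bigr)^2\qquad(r\le n/2).$$
In Section 3 we bound $q(X)$ by intersection numbers, which replaces the Lefschetz theorem. In Section 4 we prove the main theorem (4.3): *every ample vector bundle with $2\le r\le n/2$ satisfies $q(X)\le n+16g(X,\mathcal E)$, and*
$$g(X,\mathcal E)\ge 2q(X)+1\qquad\text{if } n-r\ge10.$$
If $\mathcal E$ has a regular section, the last statement holds for every rank $r\ge2$. In Section 5 we show that the classification by genus is a finite problem for $2\le r\le n/2$ and $n\ge6$. In the Appendix we give polarized threefolds with $g_2(X,L)<h^2(\mathcal O_X)$, contrary to a conjecture of Fukuma.

We do not settle the inequality $g\ge q$ for line bundles, for $n-r\le9$, or for bundles of rank $r>n/2$ without a regular section.

## 1. Preliminaries

We work over $\mathbb C$. Subvarieties are irreducible, and $\equiv$ denotes numerical equivalence. For a pair $(X,\mathcal E)$ we write
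$$c_i=c_i(\mathcal E),\quad A=c_1,\quad m=n-r,\quad d=A^mc_r,\quad g=g(X,\mathcal E),\quad q=q(X).$$
Thus $2g-2=(K_X+mA)A^{m-1}c_r$. For a partition $\lambda$ we put $s_\lambda=\det(c_{\lambda_i-i+j})$.

**Definition 1.1.** Let $f^\lambda$ be the number of standard Young tableaux of shape $\lambda$. We put $u_\rho(k)=\sum f^\lambda$, the sum being over the partitions $\lambda$ of $k$ with $\lambda_1\le\rho$.

**Remark 1.2.** A box can be added to a diagram in at most one way in each column. Hence $u_\rho(k+1)\le\rho\,u_\rho(k)$ and $u_\rho(k)\le\rho^k$. By [S, Exercise 7.16],
$$u_2(k)=\binom{k}{\lfloor k/2\rfloor},\qquad u_3(k)=M_k,\qquad u_4(k)=C_{\lfloor (k+1)/2\rfloor}C_{\lceil (k+1)/2\rceil}.$$
Here $C_k$ are the Catalan numbers and $M_k$ are the Motzkin numbers, which satisfy $(k+2)M_k=(2k+1)M_{k-1}+(3k-3)M_{k-2}$. In particular
$$u_2(10)=252,\qquad u_3(10)=2188,\qquad u_4(10)=5544,$$
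and $u_\rho(k+1)\ge1.6\,u_\rho(k)$ for $k\ge10$ and $\rho=2,3,4$.

**Proposition 1.3.** *Let $\mathcal E$ be ample of rank $r$, let $V\subset X$ be a subvariety of dimension $k$, and let $\lambda$ be a partition of $k$ with $\lambda_1\le r$. Then $s_\lambda V$ is a positive integer.*

*Proof.* See [FL]. ∎

By Pieri's rule, a monomial in $c_1,\dots,c_r$ is a non-empty sum of such classes $s_\lambda$. So every intersection number formed from these Chern classes and ample divisors is positive. Further, $A^k=\sum f^\lambda s_\lambda$ and $c_k=s_{(k)}$. Hence such a number does not decrease when a factor $c_k$ is replaced by $A^k$.

**Lemma 1.4** (cf. [Li]). *Let $\mathcal E$ be ample of rank $r\ge\rho$, and let $V\subset X$ be a subvariety. If $\dim V=k$, then $A^kV\ge u_\rho(k)$. If $\dim V=k+r$, then $A^kc_rV\ge u_\rho(k)$. In particular $d\ge u_\rho(m)$.*

*Proof.* Use $A^k=\sum f^\lambda s_\lambda$, the identity $c_rs_\lambda=s_{(r,\lambda)}$, and (1.3). ∎

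**Proposition 1.5.** *Let $\mathcal F$ be a nef vector bundle of rank $N-2$ on a projective manifold of dimension $N$, and put $Q(x,y)=xy\,c_{N-2}(\mathcal F)$. Then for nef divisor classes $x,y,z$ we have*

1. $Q(x,x)Q(y,y)\le Q(x,y)^2$;
2. $Q(x,y)Q(z,z)\le2Q(x,z)Q(y,z)$.

*Proof.* By continuity we may assume that $x,y,z$ are ample and that $\mathcal F$ is an ample $\mathbb R$-twisted bundle. Then $Q$ is positive on pairs of ample classes, and it has signature $(1,h^{1,1}-1)$ by [RT, Proposition 3.1]. This gives (1).

For (2), write $x=az+x'$ and $y=bz+y'$, where $a,b>0$ and $x',y'$ are orthogonal to $z$. We have $-Q(x',x')\le a^2Q(z,z)$ and $-Q(y',y')\le b^2Q(z,z)$. The Cauchy–Schwarz inequality on $z^\perp$ gives $Q(x,y)\le2ab\,Q(z,z)$, which is (2). ∎

**Proposition 1.6.** *Let $\mathcal E$ be ample of rank $r$. Then $K_X+\frac{n+1}rA$ is nef. If $q>0$, then $K_X+\frac nrA$ is nef.*

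*Proof.* We have $Al\ge r$ for every rational curve $l$. By the cone theorem, extremal rays have length at most $n+1$. If one has length $n+1$, then $X$ is Fano by [W], so $q=0$. ∎

**Proposition 1.7.** *Let $\mathcal E$ be ample with $n-r\ge2$. Suppose that $\mathcal E$ has a regular section, that is, a section whose zero scheme $Z$ is smooth of dimension $n-r$. Then $Z$ is connected, $q(Z)=q(X)$, and $g(X,\mathcal E)=g(Z,\det\mathcal E_Z)$.*

*Proof.* See [FI, (1.2) and (1.3)]. ∎

## 2. A lower bound for the top Chern class

In this section $\mathcal E$ is ample of rank $r\le n/2$, and $H$ is an ample $\mathbb Q$-divisor.

The condition on the rank provides the Chern number $c_r^2A^{m-r}$, which is quadratic in $c_r$ and is at least $1$. We combine this with a reverse Khovanskii–Teissier inequality (cf. [LX]). The use of products with projective spaces is taken from Ross and Toma [RT], and the iteration of (1.5; 2) from Hu and Xiao [HX].

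**Lemma 2.1.** *Let $1\le j,k\le r$, and let $\Psi$ be a product of $n-j-k$ ample $\mathbb Q$-divisors. Then*
$$(c_jc_k\Psi)(c_{j-1}c_{k-1}H^2\Psi)\le2\,(c_jc_{k-1}H\Psi)(c_{j-1}c_kH\Psi).$$

*Proof.* By homogeneity we may assume that $\Psi=L_1\cdots L_{n-j-k}$ with ample line bundles $L_i$. Put $Y=X\times\mathbb P^{r-j+1}\times\mathbb P^{r-k+1}$, and let $x,y$ be the hyperplane classes of the last two factors. The bundle
$$\mathcal F=\mathcal E(x)\oplus\mathcal E(y)\oplus L_1\oplus\dots\oplus L_{n-j-k}$$
on $Y$ is nef of rank $\dim Y-2$. Its top Chern class is $(\sum c_sx^{r-s})(\sum c_ty^{r-t})\Psi$. Hence the four numbers in the statement are, in order, $Q(x,y)$, $Q(H,H)$, $Q(x,H)$ and $Q(y,H)$. Apply (1.5; 2). ∎

**Theorem 2.2.** *Put $\kappa=HA^{m-1}c_r/d$. Then*

1. $H^iA^{m-i}c_r\le\kappa^id$ *for* $0\le i\le m$;
2. $H^{m+e}c_{r-e}\le2^{me}\kappa^{m+e}d^2$ *for* $1\le e\le r$;
3. $A^n\le2^{r^2}d^2$.

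*Proof.* Apply (1.5; 1) to direct sums of $\mathcal E$ and multiples of $H$ and $A$. It shows that the sequence $H^iA^{m-i}c_r$ is log-concave, and (1) follows.

Fix $j$ with $1\le j\le r$. For a monomial $\Omega$ of degree $n-j$ in $H,c_1,\dots,c_r$, put
$$R(\Omega)=\frac{c_{j-1}H\Omega}{c_j\Omega}.$$
Lemma 2.1 says that $R(c_{k-1}H\Psi)\le2R(c_k\Psi)$.

Start with $\Omega=H^{n-j}$. Use this inequality $m-r$ times with $k=1$, which leads to $A^{m-r}H^{2r-j}$. Then use it with $k=1,\dots,r$ in turn, which leads to $\Phi H^{r-j}$, where $\Phi=c_rA^{m-r}$. After these $m$ steps we have
$$\frac{c_{j-1}H^{n-j+1}}{c_jH^{n-j}}\le2^m\,\frac{c_{j-1}H^{r-j+1}\Phi}{c_jH^{r-j}\Phi}.$$
The product of these inequalities for $r-e<j\le r$ is
$$(c_{r-e}H^{m+e})(c_r\Phi)\le2^{me}(c_rH^m)(c_{r-e}H^e\Phi).$$
By (1.3) and the remarks following it, $c_r\Phi\ge1$ and $c_{r-e}H^e\Phi\le H^eA^{m-e}c_r$. So (2) follows from (1).

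If $H=A$, the first $m-r$ steps are unnecessary, and $2^m$ can be replaced by $2^r$. Taking $e=r$ we get (3). ∎

**Remark 2.3.** Some restriction on the rank is needed in (2.2; 3). Let $X\subset\mathbb P^3\times\mathbb P^1$ be a general hypersurface of bidegree $(5,N)$. Quintic surfaces containing a line have codimension two, so no fiber of $X\to\mathbb P^1$ contains a line.

The bundle $\Omega_{\mathbb P^3}(2)$ is spanned, and its tautological bundle contracts only curves mapping onto lines. Hence $\mathcal E=(\Omega_{\mathbb P^3}(2)\boxtimes\mathcal O(1))|_X$ is ample. From $c(\Omega_{\mathbb P^3}(2))=1+2h+2h^2$ we get $c_3=10$, whereas $c_1^3=8N+180$ is unbounded.

## 3. An upper bound for $q(X)$

In this section $X$ is any projective manifold of dimension $n\ge2$, and $H$ is an ample $\mathbb Q$-divisor such that $H-K_X$ is ample.

We first show that large irregularity forces divisors of high multiplicity at a general point. As in Vojta's method [V], we construct a divisor on a product that has negative degree on a given curve, and must therefore vanish along it to high order.

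**Proposition 3.1.** *Let $0<w<q-n$. Then there are an integer $k>0$ with $kH$ integral, a non-empty affine open set $T\subset X$, and a non-zero section*
$$\sigma\in H^0(X,kH)\otimes\mathcal O(T)$$
*that vanishes to order greater than $kw$ along the diagonal $\Delta\subset X\times T$.*

*Proof.* For $kH$ integral, let $Z_k$ be the closed set of points at which some member of $|kH|$ has multiplicity greater than $kw$. Suppose that $Z_k=X$ for some $k$. Then the map from $H^0(kH)\otimes\mathcal O_X$ to the bundle of $\lfloor kw\rfloor$-jets of $kH$ has non-zero kernel, and a local section of this kernel is the required $\sigma$. So we assume that $Z_k\ne X$ for all $k$, and derive a contradiction.

(3.1.1) *The choice of a curve.* Take a Kähler form $\alpha\in2\pi c_1(H-K_X)$. By the theorem of Aubin and Yau ([A], [Y]), there is a Kähler form $\omega\in2\pi c_1(H)$ with $\operatorname{Ric}\omega=-\omega+\alpha$. The mean curvature of $\Omega_X$ is the endomorphism defined by $-\operatorname{Ric}\omega$, so it is at most the identity. The Chern–Weil formula for subsheaves [K, Chapter V, §8] gives
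$$\frac{c_1(\mathcal G)H^{n-1}}{\operatorname{rank}\mathcal G}\le\frac{H^n}n\qquad\text{for all }0\ne\mathcal G\subset\Omega_X.$$

Let $C$ be a very general complete intersection curve of sufficiently high multiples of $H$, and put $\delta=HC$. Then $C$ is smooth and is contained in no $Z_k$. By [MR], the maximal slope of $\Omega_X|_C$ is at most $\delta/n$. Since we are in characteristic zero, every line subsheaf of $S^j\Omega_X|_C$ has degree at most $j\delta/n$.

(3.1.2) *A divisor on $X\times C$.* The form $(a,b)\mapsto\int_Cab$ is a polarization of the Hodge structure $H^1(X,\mathbb Q)$. Take a symplectic basis $a_1,b_1,\dots,a_q,b_q$ with $\int_Ca_ib_i=1$. Let $p_1,p_2$ be the projections of $X\times C$, and put
$$P=\sum_{i=1}^q\bigl(p_1^*b_i\cdot p_2^*(a_i|_C)-p_1^*a_i\cdot p_2^*(b_i|_C)\bigr).$$
This class comes from the tensor dual to the polarization, so it has type $(1,1)$. Hence it is the class of a $\mathbb Q$-divisor.

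Let $F$ be a fiber of $p_2$, let $\Gamma$ be the graph of the inclusion $C\to X$, and write $H$ for $p_1^*H$. For reasons of degree, $P^3$, $PF$ and $PH^n$ vanish. Direct calculation gives $P\Gamma=-2q$ and $P^2\cdot(C\times C)=-2q$. Since $C$ has class $(\delta/H^n)H^{n-1}$, we get
$$P^2H^{n-1}=-2qH^n/\delta,$$
where $H^n$ on the right is computed on $X$.

Choose a rational number $\eta>0$ with $q-n-\eta>(1+\eta)w$, and put
$$M=H+\frac\delta nP+\frac\delta n(q+\eta)F.$$
Then $M$ is $p_2$-ample, and
$$M^{n+1}=\frac{(n+1)\delta\eta}{n}H^n>0,\qquad M\Gamma=-\frac\delta n(q-n-\eta).$$
For large divisible $k$, the higher direct images of $kM$ on $C$ vanish. Hence $h^0(kM)\ge\chi(kM)>0$, and we can take a non-zero section $s$ of $kM$.

(3.1.3) *Its order along $\Gamma$.* Let $j$ be the order of vanishing of $s$ along $\Gamma$. The conormal bundle of $\Gamma$ is $\Omega_X|_C$. So the leading term of $s$ is a non-zero map $\mathcal O_\Gamma(-kM)\to S^j\Omega_X|_C$. By (3.1.1),
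$$j\ge k(q-n-\eta)>k(1+\eta)w.$$

For all but finitely many $y\in C$, the restriction of $s$ to $X\times\{y\}$ defines a divisor $D_y\equiv kH$ with multiplicity at least $j$ at $y$. The $\mathbb Q$-divisor $k(1+\eta)H-D_y$ is ample, so it is $\mathbb Q$-linearly equivalent to an effective one. Adding the latter to $D_y$ and clearing denominators, we find that $y$ lies in some $Z_{k'}$. But $C\cap\bigcup Z_{k'}$ is countable. This is a contradiction. ∎

The next proof uses the differentiation argument of Ein, Küchle and Lazarsfeld [EKL] (see also [AI]).

**Theorem 3.2.** *For $1\le i\le n$, let $\zeta_i\in H^{2n-2i}(X,\mathbb Q)$ and $v_i>0$ be such that $\zeta_iV\ge v_i$ for every subvariety $V\subset X$ of codimension $i$. Then*
$$q(X)\le n+\sum_{i=1}^n\beta_i,\qquad\text{where }\beta_i=\Bigl(\frac{H^i\zeta_i}{v_i}\Bigr)^{1/i}.$$

*Proof.* Suppose not. Take $k,T,\sigma$ as in (3.1) for $w=\sum\beta_i$. After shrinking $T$, we may assume that it has étale coordinates. The derivatives $\partial^\nu\sigma$ in these coordinates again lie in $H^0(X,kH)\otimes\mathcal O(T)$.

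(3.2.1) Put $l_0=0$ and $l_i=l_{i-1}+\lfloor k\beta_i\rfloor$. Let $B_i\subset X\times T$ be the common zero set of the $\partial^\nu\sigma$ with $|\nu|\le l_i$. Since $l_n\le kw$, we have
$$X\times T\ne B_0\supset B_1\supset\dots\supset B_n\supset\Delta.$$
Let $\gamma_i$ be the least codimension of a component of $B_i$ containing $\Delta$. Then $1\le\gamma_0\le\dots\le\gamma_n\le n$. For the smallest $i\ge1$ with $\gamma_i\le i$, we have $\gamma_{i-1}=\gamma_i=i$. Hence $B_{i-1}$ and $B_i$ have a common component $\mathcal V\supset\Delta$ of codimension $i$.

(3.2.2) Put $l=\lfloor k\beta_i\rfloor+1$, and let $\tau=\partial^\nu\sigma$ with $|\nu|\le l_{i-1}$. All derivatives of $\tau$ of order less than $l$ in the directions of $T$ vanish on $\mathcal V$.

Since $\mathcal V$ contains $\Delta$, it dominates $X$. So near a general point of $\mathcal V$ there are coordinates $(x,t',t'')$ on $X\times T$, with $x$ coming from $X$, such that $\mathcal V=\{t'=0\}$. Expanding in $t'$, we see that $\tau$ vanishes to order at least $l$ along $\mathcal V$.

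The variety $\mathcal V$ also dominates $T$. Restrict these sections $\tau$ to a general fiber $X\times\{t\}$. We obtain a linear system $\Lambda\subset|kH|$ and a component $V$ of its base locus, of codimension $i$, along which every member of $\Lambda$ has multiplicity at least $l$.

(3.2.3) We define effective cycles $W_0=X,W_1,\dots,W_i$, where all components of $W_j$ have codimension $j$ and contain $V$. Given $W_{j-1}$, none of its components lies in the base locus of $\Lambda$, because $V$ is a component of that locus. So a general $D_j\in\Lambda$ meets $W_{j-1}$ properly. Let $W_j$ be the part of $W_{j-1}\cdot D_j$ whose components contain $V$.

By [Fu, §12.4], $W_j$ has multiplicity at least $l^j$ along $V$. Since $H$ is ample, induction shows that $(kH)^j-W_j$ is the class of an effective $\mathbb Q$-cycle. In particular $W_i=aV$ with $a\ge l^i$, and
$$k^iH^i\zeta_i\ge l^iv_i>k^i\beta_i^iv_i.$$
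This contradicts the definition of $\beta_i$. ∎

## 4. Lower bounds for $g(X,\mathcal E)$

**Proposition 4.1.** *Let $\mathcal E$ be ample with $2\le r\le n/2$, and assume that $q>0$. Let $\rho$ be an integer with $2\le\rho\le r$ and $\rho^2\le2^m$. Then*
$$q\le n+\varepsilon\,(2g-2),\qquad\text{where }\ \varepsilon=\frac{m\rho+r(2^r\rho^2)^{m/n}}{u_\rho(m)}\le\frac{m\rho\,(1+2^{m/2})}{u_\rho(m)}.$$

*Proof.* We have $m-n/r\ge(m-2)/2$. So by (1.6) the divisor $K_X+mA$ is nef, and
$$2g-2\ge\tfrac12(m-2)d.\tag{4.1.1}$$
For rational $\eta>0$, put $H=K_X+(m+\eta)A$. Both $H$ and $H-K_X$ are ample. Put $h=HA^{m-1}c_r$, so that $\kappa=h/d$ in (2.2). Put $u=u_\rho(m)$, so that $u\le d$ and $u\le\rho^m$. We apply (3.2) with the following classes.

(I) *The case $1\le i\le m$.* By (1.4) we may take $\zeta_i=A^{m-i}c_r$ and $v_i=u_\rho(m-i)$. By (2.2; 1) and (1.2),
$$\beta_i\le\frac hd\Bigl(\frac d{v_i}\Bigr)^{1/i}\le\frac hu\Bigl(\frac u{v_i}\Bigr)^{1/i}\le\frac{\rho h}u.$$

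(II) *The case $i=m+e$ with $1\le e\le r$.* By (1.3) we may take $\zeta_i=c_{r-e}$ and $v_i=1$. Since $i>2$, (2.2; 2) gives
$$\beta_i\le\frac hd(2^{me}d^2)^{1/i}\le\frac hu(2^{me}u^2)^{1/i}\le\frac hu(2^e\rho^2)^{m/(m+e)}.$$
The number $(2^e\rho^2)^{m/(m+e)}$ is the geometric mean of $\rho^2$ and $2^m$ with weights $m$ and $e$. So it is non-decreasing in $e$. For $e=r$ it equals $(2^r\rho^2)^{m/n}$, and for $e=m$ it equals $\rho\,2^{m/2}$.

Adding up, we get $q\le n+\varepsilon h$ and the stated bound for $\varepsilon$. Finally, $h$ tends to $2g-2$ as $\eta\to0$. ∎

**Lemma 4.2.** *In (4.1) one can choose $\rho$ so that $\varepsilon<8$ if $m\le9$, and $\varepsilon\le5/21$ if $m\ge10$.*

*Proof.* For $m\le9$ take $\rho=2$. The values of $2m(1+2^{m/2})/u_2(m)$ for $m=2,\dots,9$ are at most
$$6,\quad7.7,\quad6.7,\quad6.7,\quad5.4,\quad5,\quad3.9,\quad3.4.$$
For $m\ge10$ take $\rho=\min(r,4)$. Then (4.1) gives the following bounds.

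| rank | bound for $\varepsilon$ | value at $m=10$ |
|---|---|---|
| $r=2$ | $(2m+32)/u_2(m)$ | $52/252$ |
| $r=3$ | $(3m+216)/u_3(m)$ | $246/2188$ |
| $r\ge4$ | $4m(1+2^{m/2})/u_4(m)$ | $1320/5544$ |

The largest of the three values is the last, which equals $5/21$. When $m\ge10$ increases by one, each numerator is multiplied by at most $1.1\sqrt2<1.6$. By (1.2), the three bounds decrease with $m$. ∎

**Theorem 4.3.** *Let $X$ be a complex projective manifold of dimension $n$, and let $\mathcal E$ be an ample vector bundle of rank $r$ on $X$ with $2\le r\le n/2$. Then*

1. $q(X)\le n+16\,g(X,\mathcal E)$;
2. $g(X,\mathcal E)\ge2q(X)+1$ *if* $n-r\ge10$.

*Proof.* Suppose that $q=0$. Then (1) holds since $g\ge0$ by [I]. Assertion (2) holds since $K_X+mA$ is ample for $m\ge10$ by (1.6).

So we may assume that $q>0$. Then $g\ge1$ by (4.1.1), and (1) follows from (4.1) and (4.2).

Let $m\ge10$. We use (4.1.1) and (1.4). If $r=2$, they give
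$$2g-2\ge126(m-2)\ge84(m+2)=84n.$$
If $r\ge3$, they give
$$2g-2\ge1094(m-2)\ge168m\ge84n.$$
In both cases
$$q\le\Bigl(\frac1{84}+\frac5{21}\Bigr)(2g-2)=\frac{g-1}2,$$
which is (2). ∎

**Remark 4.4.** Much more is true in large dimension. Take $\rho=2$ in (4.1) and use (4.1.1) and (1.4). We get an absolute constant $c>0$ such that
$$g(X,\mathcal E)\ge c\,m^{-3/2}\,2^{m/2}\,q(X)$$
for every ample $\mathcal E$ with $2\le r\le n/2$.

For Fujita's $c_1$-sectional genus, and for bundles with a regular section, no upper bound on the rank is needed.

**Theorem 4.5.** *Let $\mathcal E$ be an ample vector bundle of rank $r\ge2$ on $X$.*

1. *If $n\ge10$, then $g(X,\det\mathcal E)\ge2q(X)+1$.*
2. *If $n-r\ge10$ and $\mathcal E$ has a regular section, then $g(X,\mathcal E)\ge2q(X)+1$.*

*Proof.* (1) Put $H=K_X+(n-1)A$ and $h=HA^{n-1}=2g(X,A)-2$. By (1.6), $H$ is ample. By (1.6) and (1.4),
$$h\ge\tfrac12(n-3)A^n\ge126(n-3)\ge84n.$$
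Apply (3.2) with $\zeta_i=A^{n-i}$ and $v_i=u_2(n-i)$. The Khovanskii–Teissier inequalities give $H^iA^{n-i}\le(h/A^n)^iA^n$. As in case (I) of (4.1), we get $\beta_i\le2h/u_2(n)$. Since $2n/u_2(n)\le20/252$, we obtain $q\le h/4$.

(2) Apply (1) to the zero locus of a regular section, and use (1.7). ∎

**Remark 4.6.** We do not know the optimal lower bounds for the dimension in (4.3) and (4.5). Some bound is necessary in (4.5; 1). Indeed, the Jacobian of a curve of genus two carries ample bundles of rank at least two with $g(X,\det\mathcal E)=q(X)=2$ (see [Fj2]).

## 5. The case of bounded $g(X,\mathcal E)$ or bounded $g(X,\mathcal E)-q(X)$

A set of pairs $(X,\mathcal E)$ is *bounded* if all its members occur in finitely many families over bases of finite type. Such a set has only finitely many deformation types.

**Theorem 5.1.** *Fix an integer $G$. Among the pairs $(X,\mathcal E)$ with $\mathcal E$ ample and $2\le r\le n/2$, the following sets are bounded:*

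1. *the pairs with $n\ge6$ and $g(X,\mathcal E)\le G$;*
2. *the pairs with $n-r\ge10$ and $g(X,\mathcal E)-q(X)\le G$.*

*Proof.* In case (2) we have $g\le2G$ by (4.3). So it is enough to prove (1). Below, a number is called bounded if it is bounded in terms of $G$.

(5.1.1) *The manifolds.* Since $n\ge6$, we have $m-(n+1)/r\ge1/2$. By (1.6), the divisor $K_X+mA$ is ample and $d\le4(g-1)$. As $u_2(m)\le d$, the numbers $m$, $r$ and $n$ are bounded.

Put $H=K_X+(m+1)A$, so that $\kappa=1+(2g-2)/d$ is bounded. By (2.2; 2) with $e=r$, the number $H^n$ is bounded. Since $H-A$ is ample,
$$0<A^n\le HA^{n-1}\le H^n.$$
Hence $A^n$ and $|K_XA^{n-1}|$ are bounded. By Matsusaka's theorem in the form of [KM], there is a bounded $k$ such that $kA$ is very ample. So the polarized manifolds $(X,kA)$ occur in finitely many families.

(5.1.2) *The bundles.* Every non-zero torsion-free quotient of $\mathcal E$ has positive degree. So the slopes of subsheaves of $\mathcal E$ with respect to $A$ are at most $A^n$. We also have $c_1=A$ and $0<c_2A^{n-2}\le A^n$. By (5.1.1) and the Riemann–Roch theorem, the three leading coefficients of the Hilbert polynomial of $\mathcal E$ take finitely many values.

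By Maruyama's theorem ([M]; see also [La, Theorem 4.4]), reflexive sheaves on the fibers of a polarized family form a bounded set once these three coefficients are fixed and their maximal slopes are bounded above. The assertion follows. ∎

## Appendix

Fukuma [Fk2] defined the sectional geometric genera $g_i(X,L)$ of a polarized manifold and conjectured that $g_i(X,L)\ge h^i(\mathcal O_X)$. For $i=1$ this is Fujita's conjecture, and for spanned $L$ it follows from the Lefschetz theorem. For threefolds one has
$$g_2(X,L)-h^2(\mathcal O_X)=h^0(K_X+L)-h^0(K_X)$$
(see [Fk3, §3]). We show that here the assumption of spannedness cannot be dropped.

**Theorem.** *For every integer $a$ there is a smooth polarized threefold $(X,L)$ with $g_2(X,L)\le h^2(\mathcal O_X)-a$.*

*Proof.* Consider the moduli space of principally polarized abelian surfaces with level 3 structure. The boundary of its Satake compactification has codimension two, and the Hodge line bundle is ample. A general complete intersection curve therefore gives a principally polarized abelian scheme $f:X\to B$ of relative dimension two over a smooth projective curve, with
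$$\lambda:=\deg f_*K_{X/B}>0.$$
After a finite base change we may assume that $\lambda\ge2a+2$. We may also assume that the polarization is given by a symmetric line bundle $N$ that is trivial on the zero section. Let $b$ be the genus of $B$, and let $F$ be a fiber. Then $N^2F=2$.

Multiplication by two is finite of degree $16$, and it satisfies $[2]^*N=4N$ and $[2]^*F=F$. Hence $64N^3=16N^3$, so $N^3=0$. Take $c>0$ such that $N+cF$ is ample. Its pull-backs $4^jN+cF$ are ample for all $j\ge0$. It follows that $L=N+F$ is ample, and $L^3=6$.

We have $K_X=f^*(K_B+f_*K_{X/B})$. Therefore
$$h^0(K_X)=b-1+\lambda,\qquad K_X^2\equiv0,\qquad K_XL^2=2(2b-2+\lambda).$$
The bundle $\Omega_X$ is an extension of bundles pulled back from $B$. So $c_2(X)\equiv0$ and $\chi(\mathcal O_X)=0$. By Kodaira vanishing and the Riemann–Roch theorem,
$$h^0(K_X+L)=\frac{L^3}6+\frac{K_XL^2}4=b+\frac\lambda2.$$
Thus $g_2(X,L)-h^2(\mathcal O_X)=1-\lambda/2\le-a$. ∎
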